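\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Bottleneck Pattern Matching in Arbitrary Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of sliding a pattern of $m$ points along a text of $n$ points and finding, for every shift, the largest distance between two aligned points. The points lie in an arbitrary metric space, accessible only through distance evaluations. We give a randomized algorithm that approximates all these values within a factor of $5$ in $O(n\log^3 n)$ time. We know of no earlier constant-factor approximation in this setting that runs in strongly subquadratic time. In the second part, we determine the whole trade-off between accuracy and time. For $n\ge 2m$, and up to logarithmic factors, an $\alpha$-approximation takes time $nm$ if $\alpha<3$, time $n+m\sqrt n$ if $3\le\alpha<5$, and time $n$ if $\alpha\ge5$. The lower bounds are unconditional. In particular, $5$ is the best factor achievable in near-linear time.
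\end{abstract}

\section{Introduction}

Let $P=\langle p_0,\dots,p_{m-1}\rangle$ and $T=\langle t_0,\dots,t_{n-1}\rangle$ be two sequences of points in a metric space, called the \emph{pattern} and the \emph{text}. The \emph{bottleneck} (or $L_\infty$) distance at the shift $s\in\{0,\dots,n-m\}$ is
\[
   D(s)=\max_{0\le i<m}\dist(p_i,t_{i+s}).
\]
One can think of $T$ as a long recording and of $P$ as a short clip. Then $D(s)$ is the worst disagreement observed when the clip is played alongside the recording from time $s$. The points may be sensor readings, video frames, or locations in a road network. Computing every $D(s)$ from the definition takes $O(nm)$ time.

Much faster approximations are known for special alphabets. Hamming distances between the pattern and all substrings of the text can be $(1+\eps)$-approximated in $O(n/\eps^2)$ time~\cite{CGKKP}. For integer symbols there are near-linear approximation schemes for the $L_p$ distances~\cite{SU} and for the bottleneck distance~\cite{LP}. Efremenko and Porat~\cite{EP} considered a general finite metric, and showed that the \emph{sum} of the aligned distances can still be $(1+\eps)$-approximated in near-linear time.

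For the maximum, the corresponding question has to our knowledge remained open. A single aligned pair can determine $D(s)$, so one cannot afford to misjudge even a small fraction of the pairs. One can fix a threshold and treat closeness as an arbitrary matching relation, but the cost of the known algorithms for that problem grows with the density of the relation~\cite{MR,DGS}. One can also embed the alphabet. Matou\v{s}ek~\cite{Mat} showed that a metric on $\sigma$ points embeds with distortion $2k-1$ into $L_\infty$ of dimension $O(k\sigma^{1/k}\log\sigma)$, and each coordinate can then be handled as in~\cite{LP}. When the symbols are distinct, this yields a factor of $5+\eps$ in roughly $n^{4/3}$ time, and only a logarithmic factor in near-linear time. These bounds leave out the cost of the embedding, which is quadratic: one needs $\Omega(\sigma^2)$ evaluations just to notice one very close pair among otherwise equidistant points.

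If the two sequences may also pause independently, one obtains the discrete Fr\'echet distance~\cite{EM}. Van der Horst and Ophelders~\cite{HO} recently gave a $3$-approximate decision procedure for it that runs in roughly $nm^{2/3}$ time in general metric spaces. Huang, Wang and Zhang~\cite{HWZ} gave an $O(n^{1+\eps})$ time approximation in fixed dimension, with a factor doubly exponential in about $1/\eps$. The alignments found by these algorithms may pause, so they do not approximate $D(s)$.

\paragraph{Our results.}
In Section~\ref{sec:five} we compute a $5$-approximation of every $D(s)$ in $O(n\log^2m\log n)$ time, in any metric space. The algorithm needs no preprocessing of the metric, and its running time does not depend on the number of distinct points or on the spread of the distances. It is based on the following fact: if $k$ shifts all fit the text well in most places, then a large error in one of them is repeated at $\Omega(k)$ positions. Each of the $k$ shifts can therefore be checked on about a $1/k$ fraction of the pattern. The proof is a majority argument that uses the commutativity of shifts, in the spirit of the linearity test of Blum, Luby and Rubinfeld~\cite{BLR}. We combine it with a metric version of Vishkin's idea~\cite{Vis91} that a few well-chosen positions eliminate most candidates. The method extends to closed curves, to arrays, and to matching with outliers.

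In Section~\ref{sec:three} we obtain a factor of $3$ in roughly $n+m\sqrt n$ time. In Section~\ref{sec:lower} we prove that both algorithms are optimal up to logarithmic factors, and that below a factor of $3$ the naive algorithm is optimal.

\section{Preliminaries}

We assume that $2\le m\le n$, and that the distance between any two input points can be evaluated in constant time. For a more expensive metric, our bounds are multiplied by the cost of one evaluation. An \emph{$\alpha$-approximation} is a list of numbers $L(s)$ such that
\[
   L(s)\le D(s)\le\alpha L(s)\qquad\text{for every shift } s.
\]
An event holds \emph{with high probability} if it fails with probability at most $n^{-c}$, where $c$ can be made any constant by increasing the sample sizes by a constant factor. Every sampling step uses fresh randomness. Our algorithms depend on polynomially many such events, so with high probability all of them hold.

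\paragraph{Cells and probes.}
A \emph{cell} is a pair $(i,s)$ consisting of a pattern position $i$ and a shift $s$. Its \emph{value} is
\[
   v(i,s)=\dist(p_i,t_{i+s}).
\]
Our algorithms start with $L(s)=0$ for all $s$. To \emph{probe} the cell $(i,s)$ is to compute its value and replace $L(s)$ by $\max\{L(s),v(i,s)\}$. The numbers $L(s)$ change in no other way. Hence they never decrease, and $L(s)\le D(s)$ holds at all times.

\paragraph{Blocks and windows.}
Our arguments move a short distance along the pattern, so we divide the pattern into pieces that leave room for this. For an interval $I$ of $w$ consecutive integers, let
\[
   I^+=\{\,i+x : i\in I,\ x\in\mathbb Z,\ |x|<w\,\}.
\]
Note that $|I^+|<3w$. We call $I$ a \emph{block} if $I^+\subseteq\{0,\dots,m-1\}$.

\begin{observation}\label{obs:blocks}
The positions $0,\dots,m-1$ can be partitioned into $O(\log m)$ blocks.
\end{observation}

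\begin{proof}
Let $h=\lceil m/2\rceil$. Partition the first $h$ positions into the nonempty intervals of the form $[2^j-1,\,2^{j+1}-1)\cap[0,h)$, for $j\ge0$. If such an interval $I$ has length $w$, then $w\le 2^j$ and $w\le h$. So $\min I^+=2^j-w\ge0$ and $\max I^+\le 2h-2\le m-1$. The last $\lfloor m/2\rfloor$ positions are partitioned symmetrically.
\end{proof}

We say that a shift $s$ is \emph{$\alpha$-settled on $I$} if $v(i,s)\le\alpha L(s)$ for all $i\in I$. A settled shift remains settled. Once every shift is $\alpha$-settled on every block of the partition, $L$ is an $\alpha$-approximation.

A \emph{window} for a block $I$ of length $w$ is a set $J$ of at most $w$ consecutive shifts. Thus
\begin{equation}\label{eq:room}
   i+a-b\in I^+\qquad\text{for all } i\in I \text{ and } a,b\in J.
\end{equation}

\paragraph{Transversals.}
Fix a block $I$, a window $J$, and a nonempty set $C\subseteq J$. A \emph{transversal} of $C$ consists of one cell of each shift $s\in C$, computable from $s$ in constant time. We use two basic kinds.
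\begin{itemize}
\item For $i\in I^+$, \emph{row} $i$ consists of the cells $(i,s)$ with $s\in C$. They all involve $p_i$.
\item For $j\in I+J$, \emph{column} $j$ consists of the cells $(j-s,s)$ with $s\in C$. They exist by~\eqref{eq:room}, and they all involve $t_j$.
\end{itemize}
There are $O(w)$ rows and columns. A transversal is \emph{$r$-light} if at most $|C|/5$ of its cells have value greater than $r$.

\begin{lemma}\label{lem:light}
Given a family of $F$ transversals of $C$, where $1\le F=O(n)$, we can probe cells and compute a number $r$ in $O(F\log n+|C|)$ time so that, with high probability,
\begin{itemize}
\item[(i)] every transversal in the family is $r$-light, and
\item[(ii)] $L(s)\ge r$ for at least $|C|/16$ shifts $s\in C$.
\end{itemize}
\end{lemma}

The procedure estimates an upper quantile of each transversal, and then probes every cell of the transversal with the largest estimate. The proof is in Appendix~\ref{app:light}.

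\section{A $5$-Approximation in Near-Linear Time}\label{sec:five}

Lemma~\ref{lem:light} provides the lower bound $r$ for a constant fraction of the shifts. We first show that when all rows and columns are $r$-light, a value much larger than $r$ cannot be isolated. We then use this to settle those shifts by sampling.

\subsection{Large values are repeated}

Fix a block $I$ of length $w$, a window $J$, and a nonempty set $C\subseteq J$.

\begin{lemma}\label{lem:repeat}
Suppose that all rows and columns are $r$-light. Then for every $i\in I$ and $s\in C$, there are at least $|C|/5$ positions $i'\in I^+$ with $v(i',s)\ge v(i,s)-4r$.
\end{lemma}

\begin{proof}
For $a,b\in C$, let $i'=i+a-b$ and $i''=i+s-b$. Both lie in $I^+$ by~\eqref{eq:room}. Consider the chain of points
\[
   p_i,\quad t_{i+a},\quad p_{i'},\quad t_{i'+s},\quad p_{i''},\quad t_{i+s}.
\]
We have $i+a=i'+b$, $\ i'+s=i''+a$, and $i+s=i''+b$. So each of the five links of the chain is a cell, and the triangle inequality gives
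\begin{equation}\label{eq:hex}
   v(i,s)\le v(i,a)+v(i',b)+v(i',s)+v(i'',a)+v(i'',b).
\end{equation}
Now choose $a$ and $b$ independently and uniformly from $C$. Then:
\begin{itemize}
\item $(i,a)$ is a uniform cell of row $i$;
\item $(i'',b)$ is a uniform cell of column $i+s$;
\item conditioned on $a$, the cell $(i',b)$ is uniform in column $i+a$;
\item conditioned on $b$, the cell $(i'',a)$ is uniform in row $i+s-b$.
\end{itemize}
Each of these four cells has value greater than $r$ with probability at most $1/5$. Hence with probability at least $1/5$ all four have value at most $r$, and then~\eqref{eq:hex} gives $v(i',s)\ge v(i,s)-4r$. By averaging, there is a fixed $b$ for which this happens for at least $|C|/5$ values of $a$. These values give distinct positions $i'=i+a-b$.
\end{proof}

\subsection{The algorithm}

We treat each block $I$ of Observation~\ref{obs:blocks} separately. Let $w=|I|$, and partition the shifts into $\lceil (n-m+1)/w\rceil\le 2n/w$ windows. For each window $J$, set $C=J$ and repeat the following round until $C$ is empty, but at most $\lceil16\ln m\rceil+1$ times. Here $c$ is a sufficiently large constant.
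\begin{enumerate}
\item Apply Lemma~\ref{lem:light} to all rows and columns, and let $r$ be the resulting number.
\item For every $s\in C$, probe the cells $(i',s)$ at $\lceil c\,(w/|C|)\ln n\rceil$ independent uniform positions $i'\in I^+$.
\item Remove from $C$ every shift $s$ with $L(s)\ge r$.
\end{enumerate}

\begin{lemma}\label{lem:round}
With high probability, a round removes at least $|C|/16$ shifts, and every removed shift is $5$-settled on $I$.
\end{lemma}

\begin{proof}
Assume that the conclusions of Lemma~\ref{lem:light} hold after Step~1. Part~(ii) gives the first claim.

For the second claim, fix $s\in C$ and let $M=\max_{i\in I}v(i,s)$. By Lemma~\ref{lem:repeat}, at least $|C|/5$ of the fewer than $3w$ positions $i'\in I^+$ satisfy $v(i',s)\ge M-4r$. Step~2 misses all of them with probability at most
\[
   \Bigl(1-\frac{|C|}{15w}\Bigr)^{c\,(w/|C|)\ln n}\le n^{-c/15}.
\]
Otherwise $L(s)\ge M-4r$ after Step~2. If $s$ is then removed, we also have $L(s)\ge r$, and so $M\le L(s)+4r\le5L(s)$.
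\end{proof}

Since $|J|\le m$, the set $C$ becomes empty within the allowed number of rounds, with high probability. Since $|C|\le w$, a round takes $O(w\log n)$ time. A window therefore costs $O(w\log m\log n)$, and a block costs $O(n\log m\log n)$. Summing over the $O(\log m)$ blocks gives our main result.

\begin{theorem}\label{thm:five}
Let $P$ and $T$ be sequences of $m$ and $n$ points in an arbitrary metric space. In $O(n\log^2m\log n)$ time one can compute numbers $L(s)$ such that, with high probability, $L(s)\le D(s)\le5L(s)$ for every shift $s$.
\end{theorem}

\subsection{Extensions}

\paragraph{Closed curves.}
Suppose that $P$ and $T$ are the vertex sequences of two closed curves with $m$ vertices each. Applying Theorem~\ref{thm:five} to the text formed by two copies of $T$ gives a $5$-approximation for all $m$ cyclic alignments in $O(m\log^3m)$ time.

\paragraph{Curves with long edges.}
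Long edges are known to make Fr\'echet matchings rigid~\cite{GMMW}. Suppose that consecutive points of $P$, and of $T$, are more than $2\delta$ apart. Then no point is within $\delta$ of two consecutive points of a sequence, so a discrete Fr\'echet matching of cost at most $\delta$ never pauses. Reporting the shifts with $L(s)\le\delta$ therefore finds every subcurve of $T$ within discrete Fr\'echet distance $\delta$ of $P$. With high probability it reports only subcurves within distance $5\delta$.

\paragraph{Arrays.}
Let the pattern and the text be $k$-dimensional arrays with $m$ and $n$ entries, for a constant $k$. Positions and shifts are now vectors, and we take blocks and windows to be products of one-dimensional ones. Property~\eqref{eq:room} holds in each coordinate, so the proof of Lemma~\ref{lem:repeat} is unchanged. There are $O(\log^km)$ blocks. A block with $w$ entries has $O(n/w)$ windows, each with at most $w$ shifts and $O(w)$ rows and columns. The same algorithm thus computes a $5$-approximation for all placements of the pattern in $O(n\log^{k+1}m\log n)$ time.

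\paragraph{Outliers.}
Inequality~\eqref{eq:hex} remains useful when some aligned pairs may be ignored. The following is proved in Appendix~\ref{app:outliers}.

\begin{theorem}\label{thm:outliers}
Let $\delta\ge0$, let $k\ge1$ be an integer, and let $0<\eps<1$. In $O(\eps^{-2}n\log^3m\log n)$ time one can report a set of shifts with the following properties, with high probability. It contains every shift that has at most $k$ cells of value greater than $\delta$. Every shift in it has at most $(1+\eps)k$ cells of value greater than $5\delta$.
\end{theorem}

\section{A $3$-Approximation}\label{sec:three}

To lower the factor we use a chain of three links, which requires knowing how the pattern compares with shifted copies of itself. For this we adapt the witnesses and duels of Vishkin~\cite{Vis85}. Precomputed distances within one sequence also underlie the factor of $3$ in~\cite{HO}.

Fix a block $I$ of length $w$, and let $B=\min\{w,\lceil\sqrt n\,\rceil\}$. Partition the shifts into at most $2n/B$ windows of at most $B$ shifts each.

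\paragraph{Witnesses and duels.}
For every integer $x$ with $|x|<B$, compute a position $i_x\in I$ that maximizes $\dist(p_i,p_{i+x})$ over $i\in I$. This takes $O(wB)$ time and is done once for the block.

Let $s$ and $a$ be shifts in the same window, and let $x=s-a$. Their \emph{duel} consists of the two cells
\[
   U(s,a)=(i_x,\,s)\qquad\text{and}\qquad W(s,a)=(i_x+x,\,a).
\]
Both cells involve the text point $t_{i_x+s}$, so $\dist(p_{i_x},p_{i_x+x})\le v(U(s,a))+v(W(s,a))$. By the choice of $i_x$, every $i\in I$ satisfies
\begin{equation}\label{eq:duel}
\begin{split}
   v(i,s)&\le \dist(p_i,p_{i+x})+\dist(p_{i+x},t_{i+s})\\
         &\le v(U(s,a))+v(W(s,a))+v(i+s-a,\,a).
\end{split}
\end{equation}
Note that for a fixed $s$, the cells $W(s,a)$ with $a\in C$ form a transversal of $C$, while the cells $U(s,a)$ all belong to the shift $s$.

\paragraph{Processing a window.}
We use the algorithm of Section~\ref{sec:five}, with the following round.
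\begin{enumerate}
\item Apply Lemma~\ref{lem:light} to all columns together with the transversals $W(s,\cdot)$ for $s\in C$. Let $r$ be the resulting number.
\item For every $s\in C$, probe the cells $U(s,a)$ for $\lceil c\ln n\rceil$ independent uniform shifts $a\in C$.
\item Remove from $C$ every shift $s$ with $L(s)\ge r$.
\end{enumerate}

\begin{lemma}
With high probability, a round removes at least $|C|/16$ shifts, and every removed shift is $3$-settled on $I$.
\end{lemma}

\begin{proof}
The first claim again follows from Lemma~\ref{lem:light}(ii). Fix $s\in C$. With high probability, Step~2 samples one of the $\lceil|C|/2\rceil$ shifts $a$ for which $v(U(s,a))$ is largest. After that, fewer than $|C|/2$ shifts $a$ have $v(U(s,a))>L(s)$.

Let $i\in I$. The transversal $W(s,\cdot)$ and the column $i+s$ are both $r$-light. Since $\frac12+\frac15+\frac15<1$, some $a\in C$ satisfies all three of
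\[
   v(U(s,a))\le L(s),\qquad v(W(s,a))\le r,\qquad v(i+s-a,\,a)\le r.
\]
By~\eqref{eq:duel}, $v(i,s)\le L(s)+2r$. This is at most $3L(s)$ if $s$ is removed.
\end{proof}

A round involves $O(w)$ transversals and takes $O(w\log n)$ time. The block therefore costs
\[
   O\bigl(wB+(n/B)\,w\log m\log n\bigr)=O\bigl((n+w\sqrt n)\log m\log n\bigr).
\]
There are $O(\log m)$ blocks and their lengths add up to $m$, which proves the following.

\begin{theorem}\label{thm:three}
In an arbitrary metric space, one can compute in $O\bigl((n\log m+m\sqrt n)\log m\log n\bigr)$ time numbers $L(s)$ that form a $3$-approximation with high probability.
\end{theorem}

\section{Lower Bounds}\label{sec:lower}

We now count distance evaluations only. An algorithm may evaluate the distance between any two input points, including two points of the same sequence. It may be adaptive and randomized, and it must succeed with probability at least $2/3$ on every input. The argument is the familiar one for spanners~\cite{ADDJS}: in a graph without short cycles, deleting an edge moves its endpoints far apart.

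For a nonempty set $S$ of shifts, let $G_S$ be the bipartite graph on $m+n$ distinct vertices $p_0,\dots,p_{m-1}$ and $t_0,\dots,t_{n-1}$ whose edges are $p_it_{i+s}$, for $0\le i<m$ and $s\in S$. It has $m|S|$ edges.

\begin{lemma}\label{lem:lower}
Let $K>\alpha\ge1$, and suppose that
\begin{itemize}
\item[(a)] for every edge $e$, the endpoints of $e$ are at distance at least $K$ in $G_S-e$, and
\item[(b)] any two vertices at distance less than $K$ in $G_S$ are at distance at most $4$.
\end{itemize}
Then computing an $\alpha$-approximation requires at least $m|S|/12$ evaluations in the worst case.
\end{lemma}

\begin{proof}
Let $\dist_0$ be the minimum of $K$ and the shortest-path distance in $G_S$. For an edge $e$, define $\dist_e$ in the same way from $G_S-e$. All of these are metrics. Let $s$ be the shift to which $e$ belongs. Under $\dist_0$ we have $D(s)=1$, so a correct output has $L(s)\le1$. Under $\dist_e$ we have $D(s)=K$ by~(a), so a correct output has $L(s)\ge K/\alpha>1$. Hence no output is correct for both metrics.

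Consider an algorithm that makes at most $q$ evaluations. Fix its random choices and run it on $\dist_0$. For each evaluation with an answer below $K$, mark the edges of one shortest path between the two points. By~(b), at most $4q$ edges are marked. If $e$ is unmarked, then all these evaluations have the same answers under $\dist_e$, and so the algorithm returns the same output on $\dist_e$ as on $\dist_0$.

Now choose $e$ uniformly, independently of the random choices of the algorithm. With probability at least $1/3$ the algorithm is correct on both $\dist_0$ and $\dist_e$, and in that case $e$ is marked. Therefore $4q/(m|S|)\ge1/3$.
\end{proof}

Assume that $n\ge2m$, so that there are more than $n/2$ shifts. We apply the lemma three times.

\paragraph{Factors below $3$.}
Let $S$ consist of all shifts, and let $K=3$. Condition~(a) holds because $G_S$ is simple and bipartite, and (b) is trivial. We get a lower bound of $\Omega(nm)$.

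\paragraph{Factors below $5$.}
Let $K=5$, and let $S$ be a \emph{Sidon set}, that is, a set in which every nonzero difference $a-b$ determines the pair $(a,b)$. There is such a set of $\Omega(\sqrt n)$ shifts~\cite{ET}; see Appendix~\ref{app:sidon}. A $4$-cycle $p_i,t_j,p_{i'},t_{j'}$ in $G_S$ would give two different representations
\[
   (j-i)-(j-i')=(j'-i)-(j'-i')
\]
of the nonzero number $i'-i$ as a difference of elements of $S$. So every cycle has length at least $6$, which gives~(a), and (b) is again trivial. We get a lower bound of $\Omega(m\sqrt n)$.

\paragraph{Arbitrary factors.}
Let $S$ consist of the shifts divisible by $m$, and let $K=\alpha+1$. Every text vertex has degree at most one, so $G_S$ is a disjoint union of stars and both conditions hold. Since $m|S|\ge n-m+1$, we get a lower bound of $\Omega(n)$.

\medskip
These bounds match the naive algorithm, Theorem~\ref{thm:three}, and Theorem~\ref{thm:five}. In the following summary, $\widetilde\Theta$ hides factors polylogarithmic in $n$.

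\begin{theorem}
Let $n\ge2m$. The randomized time needed to $\alpha$-approximate all bottleneck distances between a pattern of length $m$ and a text of length $n$, in an arbitrary metric space given by distance evaluations, is
\[
\begin{cases}
   \Theta(nm) & \text{if } 1\le\alpha<3,\\[2pt]
   \widetilde\Theta(n+m\sqrt n) & \text{if } 3\le\alpha<5,\\[2pt]
   \widetilde\Theta(n) & \text{if } \alpha\ge5.
\end{cases}
\]
\end{theorem}

\section{Conclusions and Discussion}

We have determined the complexity of approximate bottleneck pattern matching in general metric spaces for every approximation factor, up to logarithmic terms. In many metric problems the exponent of the running time tends to one only as the factor tends to infinity, because there are graphs of large girth with polynomially superlinear size. Here the trade-off ends at $5$, because commuting shifts force the $6$-cycles behind inequality~\eqref{eq:hex}.

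Some questions remain. Our algorithms are randomized, and we do not know whether a factor of $5$ can be achieved deterministically in near-linear time. Our lower bounds concern the distances at all shifts. If only $\min_sD(s)$ is wanted, the upper bounds still apply, but a factor below $5$ might be possible in near-linear time. The lower bounds also leave room for better factors in specific spaces, such as high-dimensional Euclidean space.

\appendix

\section{Proof of Lemma~\ref{lem:light}}\label{app:light}

Let $q=8\lceil c\ln n\rceil$. From each transversal draw $q$ independent uniform cells. Let its \emph{estimate} $z$ be the $(q/8)$th largest sampled value, which can be selected in $O(q)$ time. Let $r$ be the largest estimate, and probe all cells of a transversal that attains it. The total time is $O(F\log n+|C|)$.

Fix a transversal. Let $x$ and $y$ be its $\lceil|C|/16\rceil$th and $\lceil|C|/5\rceil$th largest values, counted with multiplicity. Fewer than $|C|/16$ cells have value greater than $x$, and $z>x$ requires at least $q/8$ samples among them. At least $|C|/5$ cells have value at least $y$, and $z<y$ requires fewer than $q/8$ samples among them. By Chernoff's inequality, both events have probability $e^{-\Omega(q)}$. So with high probability $y\le z\le x$ for every transversal.

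In that case, every transversal has $r\ge y$, so fewer than $|C|/5$ of its cells have value greater than $r$. This proves~(i). The fully probed transversal has $r\le x$, so at least $|C|/16$ of its cells have value at least $r$. These cells belong to distinct shifts, which proves~(ii). \qed

\section{Proof of Theorem~\ref{thm:outliers}}\label{app:outliers}

Call a cell \emph{bad} if its value exceeds $\delta$, and \emph{very bad} if its value exceeds $5\delta$. Let $\beta=O(\log m)$ be the number of blocks, and let $\eta=\eps/(2\beta)$. For each block $I$ and shift $s$, we do one of two things. Either we \emph{reject} $s$, having found that it has more than $k$ bad cells, or we compute a number $e(I,s)$ with
\[
   \#\{i\in I: (i,s)\text{ is very bad}\}-\eta k\ \le\ e(I,s)\ \le\ \#\{i\in I: (i,s)\text{ is bad}\}+\eta k.
\]
We report $s$ if it is never rejected and $\sum_Ie(I,s)\le(1+\eps/2)k$. Since $\beta\eta k=\eps k/2$, the reported set has the required properties.

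\paragraph{Two sampling routines.}
Suppose that $x$ of the $N$ entries of a list have some property that can be checked in constant time. Chernoff's inequality gives the following routines, which are correct with high probability.
\begin{itemize}
\item A \emph{test at level $h$} uses $O(1+(N/h)\log n)$ samples. It is positive if $x\ge h$ and negative if $x\le h/2$.
\item A \emph{count} uses $O(1+\eta^{-2}(N/k)\log n)$ samples to find $\hat x$ with $|\hat x-x|\le\frac\eta4\max\{x,k\}$. If $\hat x>2k$, then $x>k$. Otherwise $x\le4k$, and so $|\hat x-x|\le\eta k$.
\end{itemize}
When we count bad cells of a shift $s$, we reject $s$ in the first case and set $e(I,s)=\hat x$ in the second.

\paragraph{A round.}
Fix a block $I$ of length $w$ and a window $J$ as in Section~\ref{sec:five}, and start with $C=J$. If $|C|\le4k$, count the bad cells in $I$ of every $s\in C$, and stop. This takes $O(\eta^{-2}w\log n)$ time.

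Otherwise, test the bad cells of every row and column at level $|C|/16$, and call the row or column \emph{heavy} if the test is positive. A heavy one has more than $|C|/32$ bad cells, and any other has fewer than $|C|/16$. There are two cases.

\paragraph{Many heavy rows or columns.}
Suppose that the set $H$ of heavy rows, or of heavy columns, has more than $128k$ members. Every shift in $C$ has $|H|$ distinct cells in $H$, and on average more than a $1/32$ fraction of them are bad. Hence at least $|C|/64$ shifts have at least $|H|/64$ bad cells in $H$. For each $s\in C$, test these cells at level $|H|/64$. A positive test shows that $s$ has more than $|H|/128>k$ bad cells, so we reject $s$ and remove it from $C$. This removes at least $|C|/64$ shifts in $O(w\log n)$ time, and we start a new round.

\paragraph{Few heavy rows and columns.}
Suppose that there are at most $128k$ heavy rows and at most $128k$ heavy columns. For each $i\in I$, test at level $|C|/16$ the number of $a\in C$ for which column $i+a$ is heavy. Call row $i$ \emph{exceptional} if it is heavy or this test is positive. In the same way, call column $j$ exceptional if it is heavy, or if a test at level $|C|/16$ is positive for the number of $b\in C$ such that row $j-b$ is heavy. A heavy row or column occurs in at most $|C|$ of the tested lists, and a positive list contains more than $|C|/32$ heavy entries. So there are $O(k)$ exceptional rows and columns.

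Let $(i,s)$ be a very bad cell with $i\in I$ and $s\in C$, such that neither row $i$ nor column $i+s$ is exceptional. Choose $a$ and $b$ as in the proof of Lemma~\ref{lem:repeat}. Each of the cells $(i,a)$ and $(i'',b)$ is bad with probability at most $1/16$. The cell $(i',b)$ is bad with probability at most $2/16$, because column $i+a$ is heavy with probability at most $1/16$. The same bound holds for $(i'',a)$. So with probability at least $10/16$ none of the four is bad, and then $(i',s)$ is bad by~\eqref{eq:hex}. Fixing $b$ as before, we see that $s$ has at least $|C|/2$ bad cells in $I^+$.

We therefore test, for each $s\in C$, its bad cells in $I^+$ at level $|C|/2$. A positive test shows that $s$ has more than $|C|/4>k$ bad cells, and we reject $s$. For every remaining shift, all its very bad cells in $I$ lie in exceptional rows or columns, and we count its bad cells there. The list for this count has one entry for each exceptional row and each exceptional column. The entry of a column is treated as not bad if its cell lies outside $I$ or in an exceptional row, so no cell is counted twice. The list has $O(k)$ entries, so the count takes $O(\eta^{-2}\log n)$ time per shift. It either rejects $s$ or gives a valid $e(I,s)$, and the window is finished.

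\paragraph{Running time.}
A window has $O(\log m)$ rounds that cost $O(w\log n)$ each, followed by a last round that costs $O(\eta^{-2}w\log n)$. There are $O(n/w)$ windows for each of the $O(\log m)$ blocks, and $\eta^{-1}=O(\eps^{-1}\log m)$. The total is $O(\eps^{-2}n\log^3m\log n)$. \qed

\section{The Sidon set of Section~\ref{sec:lower}}\label{app:sidon}

We recall the construction of Erd\H{o}s and Tur\'an~\cite{ET}. For an odd prime $q$, let
\[
   s_x=2qx+(x^2\bmod q),\qquad 0\le x<q.
\]
These are $q$ distinct integers in $[0,2q^2)$. Suppose that $s_x-s_y=s_{x'}-s_{y'}$ with $x\ne y$. The four remainders together contribute less than $2q$ in absolute value to this equation. Hence $x-y=x'-y'$ and $x^2-y^2\equiv x'^2-y'^2\pmod q$. Dividing by $x-y$ gives $x+y\equiv x'+y'\pmod q$, and since $q$ is odd, $x=x'$ and $y=y'$.

When $n$ exceeds a suitable constant, Bertrand's postulate provides an odd prime $q=\Omega(\sqrt n)$ with $2q^2\le n-m+1$. For smaller $n$ we take $S=\{0\}$.

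\end{document}
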